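\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\vote}{\mathrm{vote}^{\gamma}}
\newcommand{\Dv}{\Delta^{\gamma}}

\title{Large Weakly Popular Matchings: A Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-sided market with ties, a popular matching need not exist. Cs\'aji and Glitzner proposed weak popularity, and the more general $\gamma$-popularity, as a remedy. Their main theorem says that one run of the Gale--Shapley algorithm, on six copies of every edge, gives a $\gamma$-popular matching whose size is at least $\frac23$ of that of any matching, $\frac34$ of that of any $\gamma$-popular matching, and $\frac45$ of that of any $\gamma$-min stable matching. We give a short proof of the whole theorem, for the same algorithm. Two of the six copies yield an injection that proves popularity. Counting the other four yields one inequality from which all three ratios follow. The same inequality extends the $\frac45$ guarantee to matchings with few blocking edges.
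\end{abstract}

\section{Introduction}

\subsection{Motivation}

A matching is popular if no other matching beats it in a majority vote among the agents \cite{Gar}. With strict two-sided preferences, popular matchings exist and can be up to twice as large as stable ones. With ties they may fail to exist, and deciding whether they do is NP-complete \cite{CHK}.

Cs\'aji and Glitzner \cite{CG} restore existence by letting an agent vote against any change of partner that is not an improvement. This gives \emph{weak popularity}. If the improvement must also reach a prescribed threshold, one obtains \emph{$\gamma$-popularity}. They show that finding a largest such matching is NP-hard, and their main result is an approximation algorithm with the four guarantees listed in the abstract.

The algorithm is short, but its analysis has many parts. It starts with a six-part claim about the votes along an edge. Popularity is then obtained by orienting alternating paths and counting changes of copy type along them. Finally, each ratio has its own argument, which follows the possible copies along an augmenting path of the relevant length.

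\subsection{Our contributions}

We replace this analysis by two counts. Let $M$ be the output of the algorithm and let $N$ be any matching.
\begin{itemize}
\item At most $|M\setminus N|$ agents vote for $N$. Since at least $2|M\setminus N|$ agents vote, $M$ does not lose.
\item If $\beta$ edges of $M$ block $N$, then $4|N|\le 5|M|+\beta$. The ratio $\frac23$ follows from $\beta\le|M|$, and the ratio $\frac45$ is the case $\beta=0$. The ratio $\frac34$ follows by applying the inequality to one augmenting path.
\end{itemize}
The counts become visible when each preference list is cut into four tiers and the copies are divided into four \emph{plain} and two \emph{discounted} ones. The first count looks only at the discounted copies of the edges of $N$, and the second only at their plain copies. The proof never distinguishes the two sides of the market and never follows copy types along a path. Its only outside ingredient is the Gale--Shapley theorem.

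\subsection{Structure of the paper}

Section~\ref{sec:prelim} reviews earlier work and fixes the notation. Section~\ref{sec:main} contains the algorithm and the proof, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Related work}

Finding a largest stable matching in the presence of ties is NP-hard \cite{IMMM}. McDermid \cite{McD} gave a $\frac23$-approximation, and Paluch \cite{Pal} and Kir\'aly \cite{Kir} reached this ratio in linear time. Yokoi \cite{Yok} obtained it from a stable matching on three copies of each edge. This construction was extended to thresholds and interval orders in \cite{CKY,Csa23}. The scores $p_v(e)-\gamma_e^v$ used below are taken from \cite{Csa23}. Charging arguments have been used before to analyse other algorithms for stable matching with ties, for example in \cite{BPS}.

For strict preferences, Huang and Kavitha \cite{HK} and Kavitha \cite{Kav} showed how to find a largest popular matching, and Cseh and Kavitha \cite{CK} related the resulting matchings to stable matchings of a doubled instance. These works certify popularity by a set of agents that contains one end of each matching edge. Faenza et al.\ \cite{FKPZ} build their definition of strongly dominant matchings on this certificate. Our set $C$ in Claim~\ref{cl:pop} is such a set, and the corresponding division of the copies also appears in \cite{CG}. Edge copies that are described symmetrically in their two endpoints occur in \cite{FKPZ,Csa24}.

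The closest work is \cite{CG}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. The theorem and the algorithm are due to its authors, as is the closing step for the ratio $\frac34$, which switches along a path with five edges. What we add is the separation of the roles of the plain and discounted copies, and the counting proof built on it.

\subsection{Formal definitions}

Let $G=(U,W;E)$ be a finite bipartite graph, possibly with parallel edges. Its vertices are the \emph{agents}. An agent $v$ attaches to each incident edge $e$ a value $p_v(e)\ge0$ and a threshold $\gamma_e^v>0$. For edges $e,f$ at $v$, we write
\[
e\gg_v f\quad\Longleftrightarrow\quad p_v(e)\ge p_v(f)+\gamma_e^v .
\]
Note that $e\gg_v e$ never holds. For a matching $M$, let $M(v)$ be its edge at $v$, with $M(v)=\emptyset$ if there is none. We put $e\gg_v\emptyset$ for every edge $e$ at $v$, whereas $\emptyset\gg_v e$ never holds.

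\paragraph{$\gamma$-min stability.}
An edge $e$ \emph{$\gamma$-min blocks} a matching $M$ if $e\gg_v M(v)$ at both of its endpoints $v$. We say \emph{blocks} for short. A matching that no edge blocks is \emph{$\gamma$-min stable}.

\paragraph{$\gamma$-popularity.}
When a matching $M$ is challenged by a matching $N$, agent $v$ casts the vote
\[
\vote_v(M,N)=
\begin{cases}
0&\text{if }N(v)=M(v),\\
-1&\text{if }N(v)\gg_v M(v),\\
+1&\text{otherwise.}
\end{cases}
\]
Let $\Dv(M,N)$ be the sum of all votes. Then $M$ is \emph{$\gamma$-popular} if $\Dv(M,N)\ge0$ for every matching $N$. For sufficiently small thresholds, the two notions become weak stability and weak popularity.

\subsection{Problem statement and an observation}

The problem \textsc{max-$\gamma$-pm} asks for a largest $\gamma$-popular matching of a given instance $(G,p,\gamma)$. It is approximated by passing to an instance in which every agent ranks its edges strictly. In such an instance, an edge is \emph{dominated at} its endpoint $v$ by a matching if $v$ holds this edge or one that it ranks higher. The matching is \emph{stable} if every edge is dominated at one of its endpoints at least.

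\begin{theorem}[Gale and Shapley \cite{GS}]\label{thm:GS}
A bipartite graph with strict rankings has a stable matching, and one can be found in time linear in the total length of the rankings.
\end{theorem}

Parallel edges make no difference here. Unmatched agents of $U$ propose along their edges in order of preference, and each agent of $W$ keeps its best offer. At termination, an edge that carried a proposal is dominated at its end in $W$, and any other edge is dominated at its end in $U$.

\section{Computing large $\gamma$-popular matchings}\label{sec:main}

\subsection{Approximation algorithm}

The algorithm of \cite{CG} has three steps.
\begin{enumerate}
\item Replace each edge by six parallel copies, ranked strictly as described below.
\item Find a stable matching $M'$ of this new instance.
\item Return the matching $M$ of those edges that have a copy in $M'$.
\end{enumerate}
Each copy of an edge $e=(u,w)$, with $u\in U$ and $w\in W$, is given a \emph{tier} at each endpoint.
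\begin{center}
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{4}{c}{plain}&\multicolumn{2}{c}{discounted}\\
\cmidrule(lr){2-5}\cmidrule(lr){6-7}
&$a(e)$&$c(e)$&$x(e)$&$z(e)$&$b(e)$&$y(e)$\\
\midrule
tier at $u$&4&3&2&1&4&2\\
tier at $w$&1&2&3&4&2&4\\
\bottomrule
\end{tabular}
\end{center}
Thus each endpoint sees exactly one plain copy of $e$ in each tier. The two tiers of a plain copy add up to $5$, and those of a discounted copy add up to $6$. Every copy has tier at least $3$ at exactly one endpoint.

An agent $v$ may use any strict ranking that obeys the following two rules.
\begin{itemize}
\item[(R1)] A copy in a higher tier is ranked above a copy in a lower tier.
\item[(R2)] Within a tier, a discounted copy of $e$ is ranked above the plain copy of $f$ if and only if $e\gg_v f$.
\end{itemize}
To obtain such a ranking, give the plain copies of $e$ the score $p_v(e)$ and its discounted copies the score $p_v(e)-\gamma_e^v$. Order each tier by decreasing score, putting discounted copies first among equal scores. Apart from sorting these scores, which is unnecessary for ordinary preference lists with ties, the algorithm takes linear time by Theorem~\ref{thm:GS}.

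In \cite{CG}, the rankings are written as
\[
a\succeq^\gamma b\succ c\succ x\succeq^\gamma y\succ z\ \text{ on }U,
\qquad
z\succeq^\gamma y\succ x\succ c\succeq^\gamma b\succ a\ \text{ on }W.
\]
Each symbol $\succ$ is a boundary between two of our tiers, and each symbol $\succeq^\gamma$ is rule (R2). Hence the next theorem covers the original algorithm, however its remaining ties are broken.

\begin{theorem}[Cs\'aji and Glitzner \cite{CG}]\label{thm:main}
Let $M'$ be any stable matching for any rankings that obey \textup{(R1)} and \textup{(R2)}, and let $M$ be the corresponding matching of $G$. Then
\begin{itemize}
\item[(i)] $M$ is $\gamma$-popular,
\item[(ii)] $|M|\ge\frac23|N|$ for every matching $N$,
\item[(iii)] $|M|\ge\frac34|N|$ for every $\gamma$-popular matching $N$, and
\item[(iv)] $|M|\ge\frac45|N|$ for every $\gamma$-min stable matching $N$.
\end{itemize}
\end{theorem}

\begin{proof}
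Let $t(v)$ be the tier at $v$ of the copy $M'(v)$, and let $t(v)=0$ if $v$ is unmatched. Domination always refers to $M'$. The rankings enter the proof only through the first claim.

\begin{claim}\label{cl:tier}
If a copy of $e$ has tier $i$ at $v$ and is dominated at $v$, then $i\le t(v)$. The inequality is strict if
\begin{itemize}
\item[(a)] the copy is discounted and $e\gg_v M(v)$, or
\item[(b)] the copy is plain, $M'(v)$ is discounted, and $M(v)\not\gg_v e$.
\end{itemize}
\end{claim}
\begin{claimproof}
Rule (R1) gives $i\le t(v)$. Suppose that $i=t(v)$, and let $f=M(v)$. In case (a), rule (R2) puts the given copy above the plain copy of $f$ in this tier. The latter is either $M'(v)$ itself or, as $f\not\gg_v f$, is ranked above $M'(v)$. In case (b), rule (R2) puts the given copy above $M'(v)$ directly. In both cases the copy is not dominated at $v$, a contradiction.
\end{claimproof}

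We use the discounted copies to count votes.

\begin{claim}\label{cl:pop}
For every matching $N$, the set $S=\{v: N(v)\gg_v M(v)\}$ has at most $|M\setminus N|$ elements.
\end{claim}
\begin{claimproof}
Let $C=\{v:t(v)\ge3\}$. Every agent of $C$ is matched in $M$, and every edge of $M$ has exactly one endpoint in $C$.

Take $v\in S\setminus C$, and let $v'$ be its partner in $N$. One discounted copy of $N(v)$ has tier $2$ at $v$ and tier $4$ at $v'$. Since $t(v)\le2$, Claim~\ref{cl:tier}(a) shows that this copy is not dominated at $v$. So it is dominated at $v'$. This forces $t(v')=4$, and Claim~\ref{cl:tier}(a) then gives $v'\notin S$.

Now map each agent of $S\cap C$ to itself, and each agent $v\in S\setminus C$ to its partner $v'\in C\setminus S$. This is an injection from $S$ into $C$. Each image lies on an edge of $N\setminus M$, so its edge in $M$ belongs to $M\setminus N$. Only $|M\setminus N|$ agents of $C$ lie on such edges.
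\end{claimproof}

All $2|M\setminus N|$ endpoints of the edges of $M\setminus N$ cast a nonzero vote, and only the agents of $S$ vote $-1$. Hence $\Dv(M,N)\ge2|M\setminus N|-2|S|\ge0$, which proves (i).

\medskip
We use the plain copies to count edges. For a matching $N$, let $M_N$ be the set of edges of $M$ that have an endpoint covered by $N$, and let $\beta(N)$ be the number of edges of $M_N$ that block $N$.

\begin{claim}\label{cl:size}
Every matching $N$ satisfies $4|N|\le5|M_N|+\beta(N)$.
\end{claim}
\begin{claimproof}
Let $d(v)$ be the number of plain copies of $N(v)$ that are dominated at $v$, with $d(v)=0$ if $N(v)=\emptyset$. Each of the four plain copies of each edge of $N$ is dominated somewhere, so
\[
4|N|\le\sum_v d(v).
\]
There is one plain copy of $N(v)$ in each tier, so $d(v)\le t(v)$ by Claim~\ref{cl:tier}. In particular, only endpoints of edges of $M_N$ contribute to the sum.

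The two endpoints of an edge $f\in M_N$ together contribute at most $5$ if the copy of $f$ in $M'$ is plain, and at most $6$ if it is discounted. Suppose that it is discounted and that $f$ does not block $N$. Then $f\not\gg_v N(v)$ at some endpoint $v$, so $N(v)\ne\emptyset$, and Claim~\ref{cl:tier}(b) gives $d(v)\le t(v)-1$. Thus every edge of $M_N$ contributes at most $6$, and at most $5$ unless it blocks $N$.
\end{claimproof}

Since $\beta(N)\le|M_N|\le|M|$, we get $4|N|\le6|M|$, which is (ii). If $N$ is $\gamma$-min stable, then $\beta(N)=0$ and $4|N|\le5|M|$, which is (iv).

For (iii), suppose that $|M|<\frac34|N|$. Then some component $P$ of $M\triangle N$ has $|M\cap P|<\frac34|N\cap P|$. It must be an alternating path with $k\le2$ edges of $M$ and $k+1$ edges of $N$, whose two ends are unmatched in $M$. Applied to the matching $N\cap P$, Claim~\ref{cl:size} gives
\[
4-k\le\beta(N\cap P)\le k .
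\]
So $k=2$, and both edges of $M\cap P$ block $N\cap P$, and hence $N$. When $N$ is challenged by the matching $N\triangle P$, the four inner vertices of $P$ therefore vote $-1$, its two ends vote $+1$, and everyone else votes $0$. Thus $N$ is not $\gamma$-popular.
\end{proof}

\subsection{Tightness and nearly stable matchings}

Examples in \cite{CG} show that the algorithm can attain each of the three ratios. The first of them also gives equality in Claim~\ref{cl:size}.

\begin{example}
Let $G$ be a path with consecutive edges $e_1,f_1,e_2,f_2,e_3$, where $f_j\gg_v e_i$ whenever the two edges meet at $v$. The only matching with three edges is $N=\{e_1,e_2,e_3\}$, and it loses to $\{f_1,f_2\}$ by four votes to two. Hence $|M|\le2$, and
\[
12=4|N|\le5|M_N|+\beta(N)\le6|M|\le12 .
\]
\end{example}

Claim~\ref{cl:size} also shows that part (iv) weakens only gradually when the competing matching is allowed some blocking edges.

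\begin{corollary}
If at most $q$ edges $\gamma$-min block a matching $N$, then the output of the algorithm satisfies $|M|\ge\frac45|N|-\frac15q$.
\end{corollary}

\section{Conclusion and future work}\label{sec:conclusion}

All four guarantees of the Cs\'aji--Glitzner algorithm follow from asking at which endpoint each copy of a competing edge is dominated. The discounted copies give popularity, and the plain copies give the size bounds. Edge duplication is known to work for stable matchings under capacities and matroid constraints \cite{Yok,CKY}. We have not examined whether the two counts extend to those settings, and this seems a natural next question.

\begin{thebibliography}{99}\small

\bibitem{BPS} F.~Bauckholt, K.~Pashkovich and L.~Sanit\`a. On the approximability of the stable marriage problem with one-sided ties. arXiv:1805.05391, 2018.

\bibitem{Csa23} G.~Cs\'aji. A simple 1.5-approximation algorithm for a wide range of maximum size stable matching problems. arXiv:2304.02558, 2023.

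\bibitem{Csa24} G.~Cs\'aji. Extending stable and popular matching algorithms from bipartite to arbitrary instances. arXiv:2409.16173, 2024.

\bibitem{CG} G.~Cs\'aji and F.~Glitzner. Weakly popular and super popular matchings. arXiv:2310.12269, first version October 2023.

\bibitem{CKY} G.~Cs\'aji, T.~Kir\'aly and Y.~Yokoi. Maximum stable matching with matroids and partial orders. arXiv:2208.09583, 2022.

\bibitem{CHK} \'A.~Cseh, C.-C.~Huang and T.~Kavitha. Popular matchings with two-sided preferences and one-sided ties. \emph{SIAM Journal on Discrete Mathematics} 31(4):2348--2377, 2017.

\bibitem{CK} \'A.~Cseh and T.~Kavitha. Popular edges and dominant matchings. \emph{Mathematical Programming} 172:209--229, 2018.

\bibitem{FKPZ} Y.~Faenza, T.~Kavitha, V.~Powers and X.~Zhang. Popular matchings and limits to tractability. In \emph{Proceedings of SODA 2019}, 2790--2809. Full version: arXiv:1805.11473.

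\bibitem{GS} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69(1):9--15, 1962.

\bibitem{Gar} P.~G\"ardenfors. Match making: assignments based on bilateral preferences. \emph{Behavioral Science} 20(3):166--173, 1975.

\bibitem{HK} C.-C.~Huang and T.~Kavitha. Popular matchings in the stable marriage problem. \emph{Information and Computation} 222:180--194, 2013.

\bibitem{IMMM} K.~Iwama, D.~Manlove, S.~Miyazaki and Y.~Morita. Stable marriage with incomplete lists and ties. In \emph{Proceedings of ICALP 1999}, 443--452.

\bibitem{Kav} T.~Kavitha. A size-popularity tradeoff in the stable marriage problem. \emph{SIAM Journal on Computing} 43(1):52--71, 2014.

\bibitem{Kir} Z.~Kir\'aly. Linear time local approximation algorithm for maximum stable marriage. \emph{Algorithms} 6(3):471--484, 2013.

\bibitem{McD} E.~McDermid. A 3/2-approximation algorithm for general stable marriage. In \emph{Proceedings of ICALP 2009}, 689--700.

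\bibitem{Pal} K.~Paluch. Faster and simpler approximation of stable matchings. arXiv:0911.5660, 2009.

\bibitem{Yok} Y.~Yokoi. An approximation algorithm for maximum stable matching with ties and constraints. arXiv:2107.03076, 2021.

\end{thebibliography}

\end{document}
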